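\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.15}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem*{HC}{Hadwiger Conjecture}
\newtheorem*{LHC}{List Hadwiger Conjecture}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\bf A Direct Disproof of the List Hadwiger Conjecture\thanks{MSC: 05C83, 05C15}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Bar\'at, Joret and Wood showed that a graph with no $K_{3t+2}$-minor need not be $4t$-choosable. We give a shorter, self-contained proof of their theorem for all $t\geq1$, in which one count replaces both of their lemmas.
\end{abstract}

\section{Introduction}
\label{Intro}

Much of the work on colouring graphs with an excluded minor goes back to a conjecture posed by Hadwiger~\cite{Hadwiger43} in 1943.\footnote{Graphs are finite and simple, and colourings are proper. A $K_p$-minor in a graph consists of $p$ disjoint non-empty sets of vertices, called \emph{branch sets}, such that each induces a connected subgraph and every two are joined by an edge.}

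\begin{HC}
  If a graph has no $K_t$-minor, then it can be coloured with $t-1$ colours.
\end{HC}

Counterexamples for large $t$ were recently announced by OpenAI~\cite{OpenAI-Counter}. For list colourings\footnote{A graph is \emph{$q$-choosable} if, whenever each vertex $v$ is given a list $L(v)$ of $q$ colours, the graph has a colouring in which each vertex takes a colour from its list. The least such $q$ is the \emph{choice number}.} the statement already fails at $t=5$, since Voigt~\cite{Voigt93} found a planar graph that is not $4$-choosable. Thomassen~\cite{Thomassen94} showed that lists of size five suffice for planar graphs, and it was suggested that one extra colour might always be enough (see~\cite{KM07,BJW11}).

\begin{LHC}
  If a graph has no $K_t$-minor, then its choice number is at most~$t$.
\end{LHC}

Bar\'at, Joret and Wood~\cite{BJW11} refuted this for all $t\geq8$ with the following result. The purpose of this note is to simplify its proof.

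\begin{theorem}[\cite{BJW11}]
  \label{thm:Main}
  Let $t$ be a positive integer. Some graph with no $K_p$-minor fails to be $q$-choosable when
  \begin{enumerate}
  \item[\textup{(a)}] $p=3t+2$ and $q=4t$,
  \item[\textup{(b)}] $p=3t+1$ and $q=4t-2$,
  \item[\textup{(c)}] $p=3t$ and $q=4t-3$.
  \end{enumerate}
\end{theorem}

The proof in~\cite{BJW11} glues together many copies of a complete graph minus a matching, and rests on two lemmas. One, quoted from~\cite{Ivanco88,Wood07}, bounds the complete minors in a single copy. The other says that pasting graphs on a clique creates no larger complete minor. Steiner~\cite{Steiner22} pasted copies of a random graph instead, and obtained $K_p$-minor-free graphs with choice number at least $(2-o(1))p$. This is stronger than Theorem~\ref{thm:Main} for large $t$, but does not cover small $t$. The constructions in~\cite{GJWZ22,GuXu-Defect} also analyse one piece and then apply the pasting lemma.

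The proof below uses neither lemma, nor any other earlier result. We bound the complete minors of the final graph directly, by counting the vertices that each branch set has in one small set.

\section{Proof of Theorem~\ref{thm:Main}}

The graph is an independent set with many cliques attached, one for each way of colouring the independent set.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
  Let $r\geq s\geq1$ be integers with $q:=r+s-2\geq1$. We construct a graph $G$ that is not $q$-choosable and has no $K_p$-minor with $p>r+\frac{s}{2}$. Parts (a), (b) and (c) follow by taking $(r,s)$ to be $(2t+1,2t+1)$, $(2t,2t)$ and $(2t,2t-1)$ respectively.

  Start with an independent set $A=\{v_1,\dots,v_r\}$ whose vertices have pairwise disjoint lists of size $q$. Let $D$ be a set of $s-1$ further colours. For each colouring $c$ of $A$ from its lists, add a new clique $B_c=\{w^c_1,\dots,w^c_s\}$, join each $w^c_i$ to every vertex of $A$ except $v_i$, and set
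  \[
    L(w^c_i):=\{c(v_j):j\neq i\}\cup D.
  \]
  This list has $(r-1)+(s-1)=q$ colours. Call the resulting graph $G$. Each colouring $c$ of $A$ from its lists leaves only the $s-1$ colours of $D$ for the $s$-clique $B_c$. So $G$ is not $q$-choosable.

  Now consider a $K_p$-minor in $G$. The branch sets that avoid $A$ are connected and pairwise adjacent, so they all lie in one component $B_c$ of $G-A$. (If there are none, take any $c$.) Thus every branch set meets $Z:=A\cup B_c$. Call a vertex \emph{lonely} if some branch set meets $Z$ in that vertex alone. If $w^c_i$ is lonely, then its branch set avoids $A$, hence lies in $B_c$, and hence is $\{w^c_i\}$. Every other branch set then contains a neighbour of $w^c_i$. These neighbours all lie in $Z\setminus\{v_i\}$, so $v_i$ is not lonely. Therefore the lonely vertices have distinct subscripts, and at most $r$ branch sets meet $Z$ only once. It follows that
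  \[
    2p-r\leq|Z|=r+s,
  \]
  that is, $p\leq r+\frac{s}{2}$.
\end{proof}

Several ideas in this proof are borrowed. When $r=s$, the graph $G$ is that of Bar\'at, Joret and Wood~\cite{BJW11} with the edges of the shared clique deleted; they in turn credit a planar example of Mirzakhani~\cite{Mirz96}. Disjoint lists with one obstruction per colouring come from the classical proof that $K_{q,q^q}$ is not $q$-choosable (see~\cite{ERT80}). Lists made of the colours of neighbours and a small common set were used by Gu, Jiang, Wood and Zhu~\cite{GJWZ22}, and in the above form by Gu and Xu~\cite[Lemma~2.4]{GuXu-Defect}. Counting one-vertex branch sets is a standard way to bound the complete minors of a small graph; see~\cite{Steiner22} for example.

The contribution here is to count the branch sets that meet $Z$ in one vertex, however large they are elsewhere. This count does not require the intersections with $Z$ to be connected, or to form a minor of a smaller graph, which is why no pasting lemma is needed.

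\section{Conclusion}

The proof gives the lower bound $r+s-1$ on the largest choice number of a $K_p$-minor-free graph. The table shows the values for small $p$, which agree with those in~\cite{BJW11}. The first counterexample to the List Hadwiger Conjecture among them has $r=s=5$.

\begin{center}
  \begin{tabular}{c|ccccccccc}
    \hline
    $p$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\
    \hline
    $r$ & 2 & 2 & 3 & 4 & 4 & 5 & 6 & 6 & 7\\
    $s$ & 1 & 2 & 3 & 3 & 4 & 5 & 5 & 6 & 7\\
    lower bound & 2 & 3 & 5 & 6 & 7 & 9 & 10 & 11 & 13\\
    \hline
  \end{tabular}
\end{center}
\medskip

In the other direction, recent preprints show that the choice number is $\mathcal{O}(p)$; see~\cite{OpenAI-List,GuXu-Short}. Our argument does not address the following questions, raised in~\cite{BJW11} and~\cite{Steiner22} respectively:
\begin{itemize}
\item Can a graph with no $K_6$-minor have choice number greater than $6$?
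\item Can a graph with no $K_p$-minor have choice number greater than $2p$?
\end{itemize}

\end{document}
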